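\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\def\eps{\varepsilon}
\def\LL{\mathcal{L}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}
\def\cP{\mathcal{P}}

\newtheorem{thm}{Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{On sets of integers with no solution to $px+qy=rz$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hancock and Treglown determined the size of the largest subset of $[n]$ with no solution to $px+qy=z$, and later raised the same problem for $px+qy=rz$ with $p\geq q\geq r$. We solve it, up to an additive constant, whenever $p,q,r$ are pairwise coprime: an interval is essentially the only extremal set if $p>q$. Without coprimality we obtain a formula which, for each fixed $r$, holds for all but finitely many pairs $(p,q)$, and we show that exceptions do occur. We also count solution-free sets asymptotically, both in the pairwise coprime case and for every equation $px+qy=z$ with $p\geq 2$.
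\end{abstract}
\maketitle

\section{Introduction}
Write $[n]:=\{1,\dots,n\}$. Throughout the paper $\LL$ is an equation
$$px+qy=rz,$$
where $p\geq q$ and $r$ are fixed positive integers with $\gcd(p,q,r)=1$ and $p+q\neq r$. A set is \emph{$\LL$-free} if it contains no $x,y,z$, distinct or not, which satisfy $\LL$. The case $p=q=r=1$ gives the sum-free sets. We exclude $p+q=r$ because the equation is then translation-invariant, and solution-free subsets of $[n]$ have size $o(n)$; see Ruzsa~\cite{ruzsa,ruzsa2}, who began the study of general equations. We address two questions.
\begin{itemize}
\item[(i)] How large can an $\LL$-free subset of $[n]$ be?
\item[(ii)] What is the number of $\LL$-free subsets of $[n]$?
\end{itemize}
We use the notation
$$\sigma:=\frac{r}{p+q},\qquad t:=\gcd(p,q),\qquad a:=\gcd(q,r),\qquad b:=\gcd(p,r).$$
Implied constants may depend on $\LL$.

\subsection{The size of the largest solution-free set}
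Let $\mu_\LL(n)$ be the maximum size of an $\LL$-free subset of $[n]$. Two obvious $\LL$-free sets are the interval $I_n:=[\lfloor\sigma n\rfloor+1,n]$ and the set of non-multiples of $t$.

Even the asymptotic value of $\mu_\LL(n)$ is unknown in general (see the recent discussion in~\cite{HO}). Chung and Goldwasser~\cite{CG} and Baltz, Hegarty, Knape, Larsson and Schoen~\cite{baltz} dealt with $p=q=1$. Dilcher and Lucht~\cite{DL} and Hegarty~\cite{heg} treated $q=1$ with $r$ large in terms of $p$, and Hegarty also settled $p=q$. Hancock and Treglown~\cite{HT1} proved that $\mu_\LL(n)=|I_n|$ if $r=1$, $p\geq2$ and $n$ is large. In~\cite{HT2} they turned to the range $p\geq q\geq r$. They found $\mu_\LL(n)$ exactly when $q\mid p$, and when $t>1$ and $r$ exceeds a bound of order $(pq/t^2)^2$, and they posed the problem of resolving the rest of this range. Their results cover no equation with $\gcd(p,q)=1$ and $q\geq r\geq2$.

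Our first result is an analogue of the structure theorem of~\cite{HT1}. It applies to every pairwise coprime triple in this range apart from $(1,1,1)$, and to many triples outside it.

\begin{thm}\label{structure}
Suppose that $p,q,r$ are pairwise coprime, that $p>q$, and that
\begin{equation}\label{range}
r\leq q\qquad\text{or}\qquad r\leq\min\{\sqrt{pq},\,p/2\}.
\end{equation}
Then there are $\gamma,C>0$ such that every $\LL$-free set $S\subseteq[n]$ with $\min(S)=\lfloor\sigma n\rfloor-k$, where $k\geq0$, satisfies $|S|\leq|I_n|-\gamma k+C$.
\end{thm}

\begin{cor}\label{cormain}
For $\LL$ as in Theorem~\ref{structure},
$$\mu_\LL(n)=\Big(1-\frac r{p+q}\Big)n+O(1),$$
and every largest $\LL$-free subset of $[n]$ differs from $I_n$ in $O(1)$ elements. For large $n$, the difference $\mu_\LL(n)-|I_n|$ depends only on $n$ modulo $p+q$.
\end{cor}

This difference need not vanish. If $q,r\geq2$ and $rn\equiv1\pmod{p+q}$, then $\lfloor\sigma n\rfloor$ can be added to $I_n$. Condition~\eqref{range} cannot be relaxed by much. For $p\geq4q$ it reads $r\leq\sqrt{pq}$, and the corollary fails if $\sqrt{pq}+2q\leq r\leq p/2$ (Proposition~\ref{examples}). Also, if $pqr$ is odd then the odd numbers beat $I_n$ as soon as $r>(p+q)/2$.

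When the coefficients have common factors, one can do better by mixing size and congruence conditions, as was noticed in~\cite{heg,HT2}. The following construction does this systematically. Call $(i,j)\in\Z_r^2$ \emph{admissible} if $pi+qj\equiv0\pmod r$, and let
\begin{equation}\label{LP}
\lambda:=\min\Big\{\frac1r\sum_{i\in\Z_r}\theta_i\ :\ \theta_i\geq0,\ \ p\theta_i+q\theta_j\geq r\text{ for all admissible }(i,j)\Big\}.
\end{equation}
For an optimal $\theta$, the set $\{x\in[n]:x>\theta_{x\bmod r}\,n\}$ is $\LL$-free and has at least $(1-\lambda)n-r$ elements. If $\gcd(r,pq)=1$ then $\lambda=\sigma$. More generally, if $ab$ is coprime to $r/(ab)$, for instance if $r$ is squarefree, then
\begin{equation}\label{explicit}
\lambda=\min\Big\{\frac r{ap},\ \frac r{bq},\ \frac{r(a+b-1)}{ab(p+q)}\Big\}
\end{equation}
by Proposition~\ref{lambda}. We show that either this construction or the set of non-multiples of $t$ is nearly always extremal.

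\begin{thm}\label{general}
Fix $r\in\mathbb N$. For all but finitely many pairs $p\geq q$ with $\gcd(p,q,r)=1$,
\begin{equation}\label{formula}
\mu_\LL(n)=\big(1-\min\{\lambda,1/t\}\big)n+O(1).
\end{equation}
\end{thm}

Most cases are covered by the following explicit conditions.

\begin{thm}\label{conditions}
Let $g:=\gcd(t,p/t)+\gcd(t,q/t)$. Then \eqref{formula} holds in each of the following cases:
\begin{enumerate}[(i)]
\item $q\geq r$ and $\lambda\leq\max\big\{\frac{q-r}{tq},\frac1{t+2ab}\big\}$;
\item $q\geq r$ and $\lambda(t-g)\geq1$;
\item $q<r$ and $p\geq4r^2$.
\end{enumerate}
\end{thm}

For example, (i) applies whenever $\gcd(p,q)=1$ and $r\leq q/2$. If $q\geq r$ and $\gcd(r,pq)=1$, then (i) and (ii) leave only the window $t-g<(p+q)/r<t+2$. Exceptions cannot be avoided altogether, even for $p\geq q\geq r$: we will see that \eqref{formula} is false for $16x+14y=13z$ and for $17x+16y=14z$. So the coprimality hypothesis in Corollary~\ref{cormain} is needed.

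\subsection{The number of solution-free sets}
Let $f(n,\LL)$ be the number of $\LL$-free subsets of $[n]$. For sum-free sets, Green~\cite{G-CE} and Sapozhenko~\cite{sap} proved the Cameron--Erd\H os conjecture that $f(n,\LL)=O(2^{\mu_\LL(n)})$. Hegarty~\cite{heg2} conjectured this bound for all equations in at least three variables that are not translation-invariant. Green~\cite{G-R} showed that $f(n,\LL)=2^{\mu_\LL(n)+o(n)}$. Hancock and Treglown~\cite{HT1} proved the conjectured bound for $px+qy=z$ when $q=1$ and $p\geq3$, and when $q\geq2$ and $p>q(3q-2)/(2q-2)$. We remove these restrictions, allow $r>1$, and obtain an asymptotic formula.

\begin{thm}\label{number}
Let $\LL$ be as in Theorem~\ref{structure}, or let $\LL$ be any equation $px+qy=z$ with $p\geq2$. For each $i\in\Z_{p+q}$ there is a constant $C_i\geq1$ such that, for $n\equiv i\pmod{p+q}$,
$$f(n,\LL)=(C_i+o(1))\,2^{\mu_\LL(n)}.$$
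\end{thm}

Section~\ref{tools} contains our tools. Theorems~\ref{structure}, \ref{general} and~\ref{conditions} are proved in Section~\ref{size}, and Theorem~\ref{number} in Section~\ref{count}. Section~\ref{remarks} gives the counterexamples and says what remains open.

\section{Containers, progressions and residue classes}\label{tools}
For a set $K$ of integers we write $mK:=\{mx:x\in K\}$. For $i\in\Z_r$ we write $K_i$ for the set of elements of $K$ congruent to $i$ modulo $r$.

\subsection{Containers}
The next lemma combines Green's container and removal lemmas \cite[Proposition~9.1 and Theorem~1.5]{G-R}; see also \cite[Section~2.1]{HT1}. It is needed only for Theorem~\ref{number}.

\begin{lemma}\label{containers}
There is a family of $2^{o(n)}$ subsets of $[n]$, called containers, such that every $\LL$-free subset of $[n]$ lies in a container, and every container can be made $\LL$-free by deleting $o(n)$ elements.
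\end{lemma}

\subsection{Solutions in three progressions}
As is usual in the study of sums of dilates (see e.g.~\cite{BS}), we apply the inequality $|A-A'|\geq|A|+|A'|-1$ inside residue classes. It gives the following.

\begin{fact}\label{diff}
Let $P,P'$ be finite arithmetic progressions with the same difference, and let $A\subseteq P$ and $A'\subseteq P'$ be non-empty. Then at most $|P\setminus A|+|P'\setminus A'|$ terms of the progression $P-P'$ lie outside $A-A'$.
\end{fact}

\begin{lemma}\label{three}
Let $p\geq r$ and $0<s<1$. Suppose that either $q\geq r$, or $s=r/p$ and $r^2\leq pq$. Let $Q$ be a common multiple of $p,q,r$. Let $\cX,\cY,\cZ$ be residue classes modulo $Q/p$, $Q/q$, $Q/r$ respectively, with $p\cX+q\cY=r\cZ$, and put
$$X:=\cX\cap(0,sn],\qquad Y:=\cY\cap(0,n],\qquad Z:=\cZ\cap(sn,n].$$
If an $\LL$-free set $S$ meets each of $X,Y,Z$, then
$$|X\setminus S|+|Y\setminus S|+|Z\setminus S|\geq rn/Q-5.$$
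\end{lemma}

\begin{proof}
Suppose first that $q\geq r$. The progression $rZ-pX$ has difference $Q$ and lies in $q\cY$. Its least term is at most $(r-p)sn+2Q\leq2Q$, and its greatest term is at least $rn-2Q$. So at least $rn/Q-5$ of its terms lie in $(0,rn]$, and each of these equals $qy$ for some $y\in Y$. By Fact~\ref{diff}, all but at most $|X\setminus S|+|Z\setminus S|$ of them lie in $r(S\cap Z)-p(S\cap X)$, and for those we have $y\notin S$.

Now suppose that $q<r$. Let $Z'$ consist of the elements of $Z$ that are at least $\min\{qn/r,\max(S\cap Z)\}$. Then $S$ meets $Z'$. Since $s=r/p\leq q/r$, we have $r\min(Z')\leq qn+Q$. Hence the progression $rZ'-qY\subseteq p\cX$ has least term at most $2Q$ and greatest term at least $rn-2Q$. As $ps=r$, each of its terms in $(0,rn]$ equals $px$ for some $x\in X$. We conclude as before, using $r(S\cap Z')-q(S\cap Y)$.
\end{proof}

\subsection{Densities in residue classes}
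For $A\subseteq[n]$ and $m\leq n$, define
$$\delta_m(A;c):=\frac mn\,|\{x\in A:x\equiv c\ (\mathrm{mod}\ m)\}|\in[0,2].$$
We write $\E$ for the mean of a periodic function of $c$. The following is a standard energy increment argument.

\begin{lemma}\label{reg}
Fix an integer $\ell\geq2$, and let $A^-,A^+\subseteq[n]$ with $n$ large. There is a power $N$ of $\ell$ with $\ell N\leq\sqrt n$ such that, whenever $N\mid m\mid\ell N$,
$$\E\,|\delta_m(A^\pm;c)-\delta_{\ell N}(A^\pm;c)|=O_\ell\big((\log n)^{-1/2}\big).$$
\end{lemma}

\begin{proof}
Put $\mathcal E(m):=\sum_\pm\E\,\delta_m(A^\pm;c)^2\leq8$. If $m\mid m'$, then $\delta_m$ is obtained by averaging $\delta_{m'}$ over classes modulo $m$. Therefore
$$\mathcal E(m')-\mathcal E(m)=\sum_\pm\E\,\big(\delta_{m'}(A^\pm;c)-\delta_m(A^\pm;c)\big)^2\geq0.$$
Let $J:=\lfloor\log n/(2\log\ell)\rfloor$. Some $N=\ell^j$ with $0\leq j<J$ satisfies $\mathcal E(\ell N)-\mathcal E(N)\leq8/J$. Then $\mathcal E(\ell N)-\mathcal E(m)\leq8/J$ whenever $N\mid m\mid\ell N$, and the Cauchy--Schwarz inequality completes the proof.
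\end{proof}

\subsection{The parameter $\lambda$}
Let $p_0:=p/t$, $q_0:=q/t$ and $\Lambda:=t\lambda$. Since $\gcd(t,r)=1$, a pair $(i,j)$ is admissible if and only if $r\mid p_0i+q_0j$. Substituting $\theta_i=r\kappa_i/t$ in \eqref{LP} gives
\begin{equation}\label{LP2}
\Lambda=\min\Big\{\sum_{i\in\Z_r}\kappa_i\ :\ \kappa_i\geq0,\ \ p_0\kappa_i+q_0\kappa_j\geq1\text{ for all admissible }(i,j)\Big\}.
\end{equation}
In particular $\Lambda$ depends only on $p_0,q_0,r$. Rescaling \eqref{LP2} gives the following.

\begin{fact}\label{cover}
Let $K$ be a finite set of integers and $u\in\mathbb R$. If $p_0|K_i|+q_0|K_j|\geq u$ for all admissible $(i,j)$, then $|K|\geq\Lambda u$.
\end{fact}

\begin{prop}\label{lambda}
The right-hand side of \eqref{explicit} is always an upper bound for $\lambda$; in particular $\lambda\leq\sigma$. If $\gcd(ab,r/(ab))=1$, then \eqref{explicit} holds.
\end{prop}

\begin{proof}
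Note that $a$ and $b$ are coprime. The first coordinates of admissible pairs are exactly the multiples of $a$, and the second coordinates are exactly the multiples of $b$. So we may take $\theta$ to be $r/p$ on the multiples of $a$, or $r/q$ on the multiples of $b$, or $\sigma$ on the union of these two sets, and zero elsewhere. This gives the upper bound.

Suppose that $r':=r/(ab)$ is coprime to $ab$, and hence to $pq$. Identify $\Z_r$ with $\Z_a\times\Z_b\times\Z_{r'}$. The admissible pairs are then those of the form $((0,v,w),(u,0,-pq^{-1}w))$. Given a feasible $\theta$, let $\bar\theta(u,v)$ be its average over the third coordinate, and put $\xi:=\min_v\bar\theta(0,v)$ and $\eta:=\min_u\bar\theta(u,0)$. Then $p\xi+q\eta\geq r$ and
$$\frac1r\sum_i\theta_i\geq\frac{\max\{\xi,\eta\}+(b-1)\xi+(a-1)\eta}{ab}.$$
The right-hand side is non-decreasing in each variable, and linear on either side of the line $\xi=\eta$. So it is minimised at $(r/p,0)$, $(0,r/q)$ or $(\sigma,\sigma)$.
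\end{proof}

\section{The size of the largest solution-free set}\label{size}

\subsection{Pairwise coprime coefficients}
The main difficulty is that an $\LL$-free set may avoid whole residue classes. We overcome this by looking only at solutions in which $x$ and $z$ lie in the \emph{same} class modulo a power of $pr$. That class determines a class for $y$. We show that any excess of elements in the first class forces a larger shortage in the second.

\begin{lemma}\label{stab}
Let $\LL$ be as in Theorem~\ref{structure}. For every $\delta>0$ there is $\eps>0$ such that, for large $n$, every $\LL$-free set $S\subseteq[n]$ with $|S|\geq(1-\sigma-\eps)n$ satisfies $\min(S)>(\sigma-\delta)n$.
\end{lemma}

\begin{proof}
It suffices to take a sequence of $\LL$-free sets with $n\to\infty$ and $|S|\geq(1-\sigma)n-o(n)$, and to show that $\min(S)\geq\sigma n-o(n)$. Let $s:=\min\{r/(q+r),r/p\}$. By \eqref{range} and $p>q$, we have $p>r$ and
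\begin{equation}\label{sfacts}
\sigma<s\leq1/2,\qquad rs\leq q,\qquad rs\leq r-qs.
\end{equation}
If $q<r$ then $s=r/p$ and $r^2\leq pq$, so Lemma~\ref{three} is available in all cases. Put $H:=[n]\setminus S$, $H^-:=H\cap(0,sn]$ and $H^+:=H\cap(sn,n]$. Our first aim is to show that $|H^+|=o(n)$.

Apply Lemma~\ref{reg} to $H^-,H^+$ with $\ell=pr$ to obtain $N$, and let $N':=prN$. For $c\in\Z_{N'}$ define
$$d(c):=\delta_{N'}(H;c)-\sigma,\qquad d_\pm(c):=\max\{\pm d(c),0\}.$$
Then $\E\,d=|H|/n-\sigma\leq o(1)$. Both $q$ and $r-p$ are coprime to $pr$, so the congruence
$$q\,\phi(c)\equiv(r-p)c\pmod{N'}$$
defines a permutation $\phi$ of $\Z_{N'}$.

Let $Q:=qN'=O(\sqrt n)$. Given $c\in\Z_{N'}$ and $v\in\Z_q$, consider the residue classes
\begin{align*}
\cX&:=\{x:x\equiv c\ (\mathrm{mod}\ rN),\ \ x\equiv rv\ (\mathrm{mod}\ q)\},\\
\cY&:=\{y:y\equiv\phi(c)\ (\mathrm{mod}\ N')\},\\
\cZ&:=\{z:z\equiv c\ (\mathrm{mod}\ pN),\ \ z\equiv pv\ (\mathrm{mod}\ q)\}.
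\end{align*}
Their moduli are $Q/p$, $Q/q$ and $Q/r$. On these classes $px+qy-rz$ is divisible by both $N'$ and $q$, so $p\cX+q\cY=r\cZ$. Define $X,Y,Z$ as in Lemma~\ref{three}, and let
$$h_X:=\frac Q{pn}|X\setminus S|,\qquad h_Y:=\frac Q{qn}|Y\setminus S|=\sigma+d(\phi(c)),\qquad h_Z:=\frac Q{rn}|Z\setminus S|.$$
Put $\kappa:=\max\{q/p,\sigma/(1-\sigma)\}<1$ and $\eta:=\min\{s-\sigma,1-r/p\}>0$. We claim that, uniformly in $c$ and $v$,
\begin{equation}\label{local}
h_X+h_Z-\sigma\geq\eta h_Z-\kappa\,d_+(\phi(c))-o(1).
\end{equation}
There are three cases.
\begin{itemize}
\item If $S$ misses $X$ or $Z$, then $h_X+h_Z\geq s-o(1)$. This gives \eqref{local} since $h_Z\leq1+o(1)$.
\item If $S$ misses $Y$, then $d(\phi(c))=1-\sigma+o(1)$. So $\kappa\,d_+(\phi(c))\geq\sigma-o(1)$, and \eqref{local} follows.
\item Otherwise Lemma~\ref{three} gives $ph_X+qh_Y+rh_Z\geq r-o(1)$. As $r=(p+q)\sigma$, this says that $h_X+(r/p)h_Z-\sigma\geq-(q/p)\,d(\phi(c))-o(1)$, which implies \eqref{local}.
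\end{itemize}

The averages of $h_X$ and $h_Z$ over $v$ are $\delta_{rN}(H^-;c)$ and $\delta_{pN}(H^+;c)$. By the choice of $N$, averaging \eqref{local} over $v$ therefore gives
\begin{equation}\label{chain}
d(c)\geq\eta\,\delta_{pN}(H^+;c)-\kappa\,d_+(\phi(c))-e(c),
\end{equation}
where $e(c)\geq0$ and $\E\,e=o(1)$. In particular $d_-(c)\leq\kappa\,d_+(\phi(c))+e(c)$. Since $\phi$ is a permutation,
$$\E\,d_+\leq\E\,d_-+o(1)\leq\kappa\,\E\,d_++o(1).$$
Hence $\E\,d_+=o(1)$. Averaging \eqref{chain} over $c$, and recalling that $r\mid N'$, we deduce that
\begin{equation}\label{top}
|H^+|=o(n)\qquad\text{and}\qquad|H_i|\leq\sigma n/r+o(n)\quad\text{for all }i\in\Z_r.
\end{equation}

Next we show that only $o(n)$ elements $x\in S$ satisfy $px\leq rsn$. Fix $0<\xi<1/2$, and suppose that $x\in S$ and $\xi n\leq px\leq(rs-\xi)n$. By \eqref{sfacts}, the real intervals $(qsn,qn]$ and $(rsn-px,rn-px]$ overlap in an interval of length at least $\xi n$. At least $\xi n/(qr)-1$ integers $y$ have $qy$ in this overlap and $r\mid px+qy$. For each of them, both $y$ and $(px+qy)/r$ lie in $(sn,n]$, so one of the two lies in $H^+$. For large $n$ this contradicts \eqref{top}. As $\xi$ was arbitrary, the assertion follows.

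Finally let $m:=\min(S)$, and choose $i\in\Z_r$ with $pi+qm\equiv0\pmod r$. If $x\in S_i$ and $rsn<px\leq rn-qm$, then $(px+qm)/r\in H^+$, so there are $o(n)$ such $x$. Thus $S_i$ has only $o(n)$ elements that are at most $(rn-qm)/p$, and
$$\frac{rn-qm}{pr}-o(n)\leq|H_i|\leq\frac{\sigma n}r+o(n).$$
This rearranges to $m\geq\sigma n-o(n)$.
\end{proof}

We remove the error terms by changing $n$. For $0\leq k<\lfloor\sigma n\rfloor$, let $\mathcal S(n,k)$ be the family of $\LL$-free subsets of $[n]$ with least element $\lfloor\sigma n\rfloor-k$, and put
$$D(n,k):=\max_{S\in\mathcal S(n,k)}|S|-|I_n|,\qquad F(n,k):=|\mathcal S(n,k)|\,2^{-|I_n|}.$$

\begin{lemma}\label{localise}
Suppose that $\sigma\leq1/2$. For $n\geq4(p+q)(k+1)$, the numbers $D(n,k)$ and $F(n,k)$ depend only on $k$ and on $n$ modulo $p+q$.
\end{lemma}

\begin{proof}
Let $m:=\lfloor\sigma n\rfloor-k$ and $R:=rn-(p+q)m$. Then $R$ depends only on $k$ and on $n$ modulo $p+q$, and $0\leq R<(p+q)(k+1)\leq n/4$. In particular the intervals $[m,m+R]$ and $[n-R,n]$ are disjoint. The solutions to $\LL$ in $[m,n]$ are the triples $(m+i,m+j,n-l)$ with $i,j,l\geq0$ and $pi+qj+rl=R$. So they lie in these two intervals, in a pattern determined by $R$. The other elements of $[m,n]$ lie in no solution, and there are $|I_n|+k-2R-1$ of them. The lemma follows.
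\end{proof}

Call $(n,k)$ \emph{reduced} if $n<5(p+q)(k+1)$. By Lemma~\ref{localise}, every pair $(n,k)$ has the same values of $D$ and $F$ as some reduced pair $(n',k)$. For each $k$ there are finitely many reduced pairs, and if $k\geq1$ they satisfy
\begin{equation}\label{reduced}
\delta_0n\leq k<n,\qquad\text{where }\delta_0:=\frac1{10(p+q)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{structure} and Corollary~\ref{cormain}]
Let $\gamma$ be the value of $\eps$ that Lemma~\ref{stab} gives for $\delta_0$. If $(n,k)$ is reduced and $k$ is large, then that lemma and \eqref{reduced} give $D(n,k)\leq-\gamma n\leq-\gamma k$. Only finitely many reduced pairs remain. So there is $C$ such that $D(n,k)\leq C-\gamma k$ for all $n$ and $k$, which proves the theorem.

It follows that a largest $\LL$-free set has least element at least $\lfloor\sigma n\rfloor-C/\gamma$. As it has at least $|I_n|$ elements, it differs from $I_n$ in $O(1)$ elements. Moreover, $\mu_\LL(n)-|I_n|$ is the maximum of $0$ and the numbers $D(n,k)$ with $k\leq C/\gamma$. By Lemma~\ref{localise}, for large $n$ this depends only on $n$ modulo $p+q$.
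\end{proof}

\subsection{General coefficients}
In any solution to $\LL$ we have $z=tw$ for an integer $w$, and then $p_0x+q_0y=rw$. Hancock and Treglown~\cite{HT2} bound an $\LL$-free set using the solutions in which $z$ is its largest multiple of $t$. We instead take the largest $w$ in \emph{each} class modulo $p_0q_0$, so that the solutions are spread evenly over residue classes.

Fix an admissible pair $(i,j)$, and write $x=i+rx'$ and $y=j+ry'$. Then $(p_0x+q_0y)/r$ differs from $p_0x'+q_0y'$ by a fixed integer. So for each $c\in\Z_{p_0q_0}$ there are a class $\cX_c\subseteq i+r\Z$ modulo $rq_0$ and a class $\cY_c\subseteq j+r\Z$ modulo $rp_0$ such that
$$(p_0x+q_0y)/r\equiv c\pmod{p_0q_0}\quad\Longleftrightarrow\quad x\in\cX_c\text{ and }y\in\cY_c.$$
Moreover, $\cX_c=\cX_{c'}$ if and only if $c\equiv c'\pmod{q_0}$, and $\cY_c=\cY_{c'}$ if and only if $c\equiv c'\pmod{p_0}$. Hence each $x\in i+r\Z$ lies in $\cX_c$ for exactly $p_0$ values of $c$, and each $y\in j+r\Z$ lies in $\cY_c$ for exactly $q_0$ values of $c$.

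Given a finite set $B\subseteq\mathbb N$, let $M_c$ be its largest element in the class $c\in\Z_{p_0q_0}$, with $M_c:=0$ if there is none. Put
$$M:=\max_cM_c,\qquad W:=\{w\in\mathbb N:w\leq M_{w\bmod p_0q_0}\}\supseteq B.$$
Let $\cP_{ij}$ be the set of pairs of positive integers $(x,y)\equiv(i,j)\pmod r$ such that $p_0x+q_0y=rM_c$ for some $c$. The pairs arising from a given $c$ have $x$ running through $\cX_c\cap(0,rM_c/p_0)$ and $y$ running through $\cY_c\cap(0,rM_c/q_0)$. There are $M_c/(p_0q_0)+O(1)$ of them. This proves the following, with an implied constant depending only on $p_0$ and $q_0$.

\begin{fact}\label{pairs}
We have $|\cP_{ij}|=|W|+O(1)$. Each integer is the first coordinate of at most $p_0$ pairs in $\cP_{ij}$, and the second coordinate of at most $q_0$. So if a finite set $K$ meets at least $u$ pairs of every $\cP_{ij}$, then $|K|\geq\Lambda u$ by Fact~\ref{cover}.
\end{fact}

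\begin{proof}[Proof of Theorem~\ref{conditions}]
The lower bound in \eqref{formula} comes from the constructions in the introduction. Let $S\subseteq[n]$ be $\LL$-free and $H:=[n]\setminus S$. We must show that $|H|\geq\min\{\lambda,1/t\}n-O(1)$.

Suppose first that $q\geq r$, and take $B:=\{w:tw\in S\}$. Every $(x,y)\in\cP_{ij}$ satisfies $x\leq rn/p\leq n$ and $y\leq rn/q\leq n$, so $H$ meets every such pair. Let $E:=\{tw\in[n]:w\notin W\}$. Then
$$E\subseteq H\qquad\text{and}\qquad|W|=n/t-|E|+O(1).$$
The set $E$ meets each class modulo $tp_0q_0$ in a final segment of that class within $[n]$. Also $\gcd(tp_0q_0,r)=ab$. So for $0\leq\alpha\leq1$ and $i\in\Z_r$,
\begin{equation}\label{Efacts}
|E_i\cap(0,\alpha n]|\leq\alpha|E_i|+O(1)\qquad\text{and}\qquad|E_i|\leq ab|E|/r+O(1).
\end{equation}

(i) The set $H\cap(0,rn/q]$ meets every pair, so by Fact~\ref{pairs} it has at least $\lambda(n-t|E|)-O(1)$ elements. By \eqref{Efacts}, at least $(1-r/q)|E|-O(1)$ elements of $E$ exceed $rn/q$. Hence
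$$|H|\geq\lambda n+(1-r/q-\lambda t)|E|-O(1),$$
which suffices if $\lambda\leq(q-r)/(tq)$.

Next, the number of pairs in $\cP_{ij}$ that meet $E$ is at most
\begin{equation}\label{lost}
p_0|E_i\cap(0,rn/p]|+q_0|E_j\cap(0,rn/q]|\leq\frac rt\big(|E_i|+|E_j|\big)+O(1)\leq\frac{2ab}t|E|+O(1).
\end{equation}
All other pairs meet $H\setminus E$. Fact~\ref{pairs} now gives $|H\setminus E|\geq\lambda n-\lambda(t+2ab)|E|-O(1)$, which suffices if $\lambda\leq1/(t+2ab)$.

(ii) The first coordinates of the pairs arising from a given $c$ form a progression with difference $rq_0$. Apart from $O(1)$ terms, a proportion at most $\gcd(t,q_0)/t$ of them are divisible by $t$. The same holds for the second coordinates, with $p_0$ in place of $q_0$. So $H\setminus t\Z$ meets at least $(1-g/t)|W|-O(1)$ pairs of every $\cP_{ij}$. By Fact~\ref{pairs},
$$|H|\geq|H\setminus t\Z|+|E|\geq\lambda(t-g)|W|+|E|-O(1)\geq n/t-O(1).$$

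(iii) Now let $q<r$ and $p\geq4r^2$. Put $s:=r/p\leq1/2$, $Q:=rtp_0q_0$, $H^-:=H\cap(0,sn]$ and $H^+:=H\cap(sn,n]$. Fix an admissible pair $(i,j)$. For each $c$, the classes $\cX_c$, $\cY_c$ and $\cZ_c:=tc+tp_0q_0\Z$ satisfy $p\cX_c+q\cY_c=r\cZ_c$. We claim that
$$|H^-\cap\cX_c|+|H^-\cap\cY_c|+\frac{2r}q|H^+\cap\cY_c|+2|H^+\cap\cZ_c|\geq\frac{rn}Q-O(1).$$
If $S$ meets each of the sets $X,Y,Z$ of Lemma~\ref{three}, this follows from that lemma. If $S$ misses $X$, $Y$ or $Z$, then the first, third or fourth term respectively is large enough by itself. Summing over $c$ gives
$$p_0|H^-_i|+q_0|H^-_j|\geq n/t-(2r/t+2)|H^+|-O(1).$$
By Fact~\ref{cover}, $|H^-|\geq\lambda n-2\lambda(r+t)|H^+|-O(1)$. Since $t<r$ and $\lambda\leq r/p$, we have $2\lambda(r+t)\leq1$. Thus $|H|\geq\lambda n-O(1)$.
\end{proof}

\subsection{The case $\lambda=1/t$}
For fixed $r$, Theorem~\ref{conditions} can miss infinitely many equations in which the two constructions tie. To handle these we show that the bound in Fact~\ref{pairs} cannot be tight when some $M_c$ is very small. We keep the notation $M_c,M,W,\cP_{ij}$ associated with a set $B$.

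\begin{lemma}\label{tie}
Suppose that $\Lambda=1$. There is $\eps\in(0,1]$, depending only on $p_0,q_0,r$, with the following property. Let $A,B\subseteq\mathbb N$ be finite sets such that $p_0x+q_0y=rw$ has no solution with $x,y\in A$ and $w\in B$, and let $K:=[rM]\setminus A$. If $M\geq1/\eps$ and $M_c\leq\eps M$ for some $c$, then $|K|\geq|B|+\eps M$.
\end{lemma}

\begin{proof}
If not, take a sequence of counterexamples with $\eps\to0$, so that $M\to\infty$. Pass to a subsequence along which every $M_c/M$ converges, and call $c$ \emph{short} if the limit is $0$. At least one class is short. Let $U$ and $V$ be the sets of residues of the short classes modulo $p_0$ and modulo $q_0$ respectively.

The set $K$ meets every pair of every $\cP_{ij}$, so $|K|\geq|W|-O(1)$ by Fact~\ref{pairs}. On the other hand $|K|\leq|B|+o(M)$ and $B\subseteq W$. Hence
\begin{equation}\label{tight}
|K|=|W|+o(M)\qquad\text{and}\qquad|W\setminus B|=o(M).
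\end{equation}
Linear programming duality applied to \eqref{LP2} gives weights $\omega_{ij}\geq0$ on the admissible pairs, with total $1$, such that
$$\alpha_i+\beta_i\leq1,\qquad\text{where }\alpha_i:=p_0\sum_j\omega_{ij}\text{ and }\beta_i:=q_0\sum_j\omega_{ji}.$$
Give each pair in $\cP_{ij}$ the weight $\omega_{ij}$. The \emph{load} of an integer $x$ is the weight of the pairs with first coordinate $x$ plus the weight of those with second coordinate $x$. If $x\equiv i\pmod r$, its load is at most $\alpha_i+\beta_i\leq1$. The total load on $K$ is at least $|W|-O(1)=|K|-o(M)$. So for each fixed $\eta>0$, only $o(M)$ elements of $K$ have load at most $1-\eta$.

Call a residue class \emph{full} if it contains only $o(M)$ elements of $K$. We claim the following.
\begin{enumerate}[(a)]
\item If $\beta_i<1$, then at least $|V|$ of the $q_0$ classes modulo $rq_0$ in $i+r\Z$ are full.
\item If $\alpha_i<1$, then at least $|U|$ of the $p_0$ classes modulo $rp_0$ in $i+r\Z$ are full.
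\end{enumerate}
For (a), if $\alpha_i=0$ then every element of $i+r\Z$ has load at most $\beta_i<1$, and we are done. Otherwise choose $j$ with $\omega_{ij}>0$, and let $c$ be short. Any $x\in\cX_c$ with $x\geq rM_c$ is the first coordinate of at most $p_0-1$ pairs in $\cP_{ij}$, so its load is at most $1-\omega_{ij}$. Thus $\cX_c$ is full, and the short $c$ give $|V|$ different classes $\cX_c$. The proof of (b) is symmetric. Every $i$ satisfies the hypothesis of (a) or (b). In particular, every class modulo $r$ contains an element of $A$ of size $o(M)$.

Next, some admissible pair $(i,j)$ has $\alpha_i<1$. Otherwise $p_0=\sum_i\alpha_i=r/a$, so $b=p_0$ and $r=ab$. As $a\leq q_0$, Proposition~\ref{lambda} would then give $\Lambda\leq(a+p_0-1)/(p_0+q_0)<1$.

Take such a pair $(i,j)$. By (b) there is a full class modulo $rp_0$ in $i+r\Z$. Choose $y\in A_j$ with $y=o(M)$. As $x$ runs through the full class within $[rM]$, the number $w=(p_0x+q_0y)/r$ runs through a class modulo $p_0^2$, from $o(M)$ to at least $M-O(1)$. Passing to a subsequence, we may assume that this class is fixed. Since $w\notin B$ whenever $x\in A$, the class contains only $o(M)$ elements of $B$, and hence only $o(M)$ elements of $W$ by \eqref{tight}. It meets each $c\in\Z_{p_0q_0}$ that agrees with it modulo $p_0$ in a class modulo $p_0^2q_0$. So all such $c$ are short, and $V=\Z_{q_0}$. By symmetry $U=\Z_{p_0}$.

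Now (a) and (b) give $|K|=o(M)$. This contradicts \eqref{tight}, since $|W|\geq M/(p_0q_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
By Theorem~\ref{conditions}(iii) we may assume that $q\geq r$. We have $\lambda\leq\sigma$ and $ab\leq r$, so Theorem~\ref{conditions}(i) applies if $p_0+q_0\geq r(1+2r)$. This leaves finitely many pairs $(p_0,q_0)$. We fix one of them and prove \eqref{formula} for all large $t$.

Recall that $\Lambda=t\lambda$ does not depend on $t$, and note that $g\leq p_0+q_0$. So for large $t$, Theorem~\ref{conditions}(i) applies if $\Lambda<1$, and Theorem~\ref{conditions}(ii) applies if $\Lambda>1$.

Suppose that $\Lambda=1$. Take $\eps$ from Lemma~\ref{tie}, and let $t\geq r/\eps$. Given an $\LL$-free set $S\subseteq[n]$, put $B:=\{w:tw\in S\}$ and $K:=[rM]\setminus S$. Since $rM\leq tM\leq n$,
$$n-|S|\geq\lfloor n/t\rfloor-|B|+|K\setminus t\Z|.$$
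It therefore suffices to show that $|K\setminus t\Z|\geq|B|-O(1)$. This is clear if $M<1/\eps$, so assume that $M\geq1/\eps$. Every element $tw$ of $K\cap t\Z$ has $w\leq rM/t\leq\eps M$. If $M_c\leq\eps M$ for some $c$, then Lemma~\ref{tie} gives $|K\setminus t\Z|\geq|K|-\eps M\geq|B|$. Otherwise every such $w$ lies in $W\setminus B$, and Fact~\ref{pairs} gives
$$|K\setminus t\Z|\geq|W|-O(1)-|W\setminus B|=|B|-O(1),$$
as required.
\end{proof}

\section{The number of solution-free sets}\label{count}
Like Green's proof of the Cameron--Erd\H os conjecture~\cite{G-CE}, our argument combines containers with stability. Lemma~\ref{localise} means that we need no separate count of the sets whose least element is close to $\sigma n$.

\begin{proof}[Proof of Theorem~\ref{number}]
In all cases $p>r$, $\gcd(p,r)=1$ and $\sigma<1/2$. We first check that the conclusion of Lemma~\ref{stab} holds. The only equations not covered by that lemma have $r=1$ and $q\geq2$. For these, \cite[Theorem~1]{HT1} shows that if $n$ is large and $S\in\mathcal S(n,k)$, then
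$$|S|\leq\max\Big\{|I_n|-\Big\lfloor\frac{pk}q\Big\rfloor,\ \frac{(q^2+1)n}{q^2+q+1}\Big\}.$$
This is enough, because $q/(q^2+q+1)>1/(p+q)$ when $p\geq q\geq2$.

We claim that there are $\gamma',C'>0$ such that
\begin{equation}\label{decay}
F(n,k)\leq C'2^{-\gamma'k}\qquad\text{for all }n\text{ and }k.
\end{equation}
As before, we may assume that $(n,k)$ is reduced and that $k$ is large. By \eqref{reduced}, $m:=\lfloor\sigma n\rfloor-k\leq(\sigma-\delta_0)n$.

Following~\cite{HT1}, we use the least element $m$ to define a graph on $I_n$. Join $x\in I_n$ to $(px+qm)/r$ whenever the latter is an integer not exceeding $n$. This graph is a union of disjoint paths and has at least $q\delta_0n/(pr)-1$ edges. So it has a matching with at least $\xi n$ edges, where $\xi:=q\delta_0/(3pr)$. If $S\in\mathcal S(n,k)$ then $S\cap I_n$ is independent in this graph. Hence the number of possibilities for $S\cap I_n$ is at most
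$$2^{|I_n|}(3/4)^{\xi n}\leq2^{|I_n|-\xi n/3}.$$

Take $\eps$ from the conclusion of Lemma~\ref{stab} with $\delta=\xi/6$. Consider a container from Lemma~\ref{containers}, and let $A$ be an $\LL$-free set obtained from it by deleting $o(n)$ elements. If $|A|<(1-\sigma-\eps)n$, then the container has at most $2^{|I_n|-\eps n+o(n)}$ subsets. Otherwise $\min(A)>(\sigma-\xi/6)n$, so the container has at most $\xi n/6+o(n)$ elements outside $I_n$. It then contains at most $2^{|I_n|-\xi n/6+o(n)}$ members of $\mathcal S(n,k)$. There are $2^{o(n)}$ containers and $n>k$, so \eqref{decay} follows.

Finally,
$$f(n,\LL)\,2^{-|I_n|}=1+\sum_{0\leq k<\lfloor\sigma n\rfloor}F(n,k).$$
Let $n\to\infty$ through a class modulo $p+q$. Each term of the sum is eventually constant by Lemma~\ref{localise}, so the sum converges by \eqref{decay} and dominated convergence. Also $\mu_\LL(n)-|I_n|$ is eventually constant, by the proof of Corollary~\ref{cormain}. So $f(n,\LL)2^{-\mu_\LL(n)}$ converges. The limit is at least $1$ because subsets of $\LL$-free sets are $\LL$-free.
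\end{proof}

\section{Concluding remarks}\label{remarks}
We end with the examples promised in the introduction. Sets of the first kind appear in~\cite{baltz,DL}, and sets of the second kind in~\cite{heg}.

\begin{prop}\label{examples}
\begin{enumerate}[(i)]
\item If $\sqrt{pq}+2q\leq r\leq p/2$, then $\mu_\LL(n)\geq|I_n|+\Omega(n)$.
\item If $t\geq2$, $t^{2k}\mid p$ and $\gcd(t,q/t)=1$, then $\mu_\LL(n)\geq\frac t{t+1}(1-t^{-2k})n-O(1)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\rho:=r/p$ and $\beta:=(r^2-pq)/p^2$, and take the integers in $(\rho\beta n,\beta n]\cup(\rho n,n]$. Any solution in this set has $x<\rho n$, so $x$ lies in the first interval. Then $\beta n<z\leq(p\beta+q)n/r=\rho n$, which is impossible. The hypothesis gives $r^2-pq\geq2qr$ and $\rho\leq1/2$, so $(1-\rho)\beta\geq qr/p^2>\rho-\sigma$. Hence the density $(1-\rho)(1+\beta)$ of the set exceeds $1-\sigma$.

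(ii) Let $\nu(x)$ be the largest $e$ such that $t^e\mid x$, and take those $x\in[n]$ with $\nu(x)\in\{0,2,\dots,2k-2\}$. This set has the stated size. If it contains $x$ and $y$, and $px+qy=rz$, then $\nu(z)=\nu(qy)=\nu(y)+1$ is odd.
\end{proof}

For $16x+14y=13z$, part (ii) with $t=k=2$ gives density $5/8$, whereas \eqref{formula} predicts $17/30$. The same set has no solution to $17x+16y=14z$, since there $\nu(x)=\nu(z)+1$; for this equation \eqref{formula} predicts $10/17<5/8$.

Our results fall short of a complete solution in two respects. First, for each $r$ there may be finitely many equations with $p\geq q\geq r$, not pairwise coprime, for which we do not know the asymptotic value of $\mu_\LL(n)$. The examples show that \eqref{formula} cannot be the answer for all of them. Some can be settled individually. For $3x+2y=2z$, Fact~\ref{pairs} and the first inequality in \eqref{lost}, applied to $(i,j)=(0,1)$, give $3|H\setminus E|\geq n-3|E|-O(1)$. So $\mu_\LL(n)=2n/3+O(1)$, and the set constructed for this equation in~\cite{HT2} is extremal up to an additive constant.

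Second, condition~\eqref{range} omits the triples with $\max\{q,p/2\}<r\leq\sqrt{pq}$, which exist only when $p<4q$. We do not know whether Theorem~\ref{structure} holds under the single condition $r\leq\sqrt{pq}$.

\end{document}
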